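\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\QQ}{{\mathbb Q}}\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ff}{{\mathfrak f}}\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fr}{{\mathfrak r}}\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ft}{{\mathfrak t}}\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fd}{{\mathfrak d}}\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\SL}{{\mathfrak{sl}}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}\newcommand{\cR}{{\mathcal R}}
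\newcommand{\ad}{\on{ad}}\newcommand{\gr}{\on{gr}}\newcommand{\St}{\on{St}}

\begin{document}

\title[Growth of the elliptic Grothendieck-Teichm\"uller Lie algebra]
{Generation modulo two and growth of the elliptic Grothendieck-Teichm\"uller Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez conjectured that the kernel $\fr$ of the morphism $\grt_{ell}\to\grt$ is
generated by $\SL_2$ and the Eisenstein derivations. This is known in length at most
three. We prove a weaker statement which holds in all degrees: modulo two, the leading
term of any element of $\fr$ for the depth filtration is a Lie polynomial in terms of
depth one. Using Steinberg modules, we deduce an upper bound for the dimension of $\fr$
in each depth and bidegree, given by an explicit number of necklaces. It follows that
the exponential growth rate of $\grt_{ell}$ is less than $12/7$. The obvious bound is
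$2$; the conjecture, which remains open, would give at most $(1+\sqrt5)/2$.
\end{abstract}
\maketitle

\section*{Introduction}

Drinfeld's Lie algebra $\grt$ has a counterpart in genus one, the Lie algebra
$\grt_{ell}$ of \cite{En}. By the structure theorem of that paper, $\grt_{ell}$ is, after
completion, a semidirect product $\fr\rtimes\grt$. Here $\fr$ is a bigraded Lie algebra
of derivations of the free Lie algebra $\ff$ on two letters $x,y$. Its part $\fr_n$ of
degree $n$ parametrizes the choices to be made, in that degree, when a Drinfeld
associator is extended to an elliptic one. The Lie algebra $\fr$ contains the subalgebra
$\fb_3$ generated by $\SL_2$ and the Eisenstein derivations $\delta_{2k}$, $k\geq0$, and
$\fb_3$ describes the Zariski closure of the mapping class group in genus one. Enriquez's
\emph{generation conjecture} is the equality $\fr=\fb_3$.

The factor $\grt$ is now understood. Brown's lower bound \cite{Br1} has been matched by
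an upper bound \cite{OAI,Wi}, so that $\grt_1$ is free on generators of weights
$3,5,7,\ldots$ For $\fr$, the upper bounds known to us concern elements of small
\emph{length}, that is, of small degree in $y$. Brown solved the linearized double
shuffle equations with poles in length at most three (see \cite{Br2}), and Cao, Li and
Zhou recently proved the generation conjecture in length three \cite{CLZ}. We know of no
earlier bound, valid in all degrees, which improves on the growth rate $2$ of the Lie
algebra of all derivations annihilating $[x,y]$.

In this paper we bound $\fr$ in all degrees. We filter $\fr$ by the lower central series
of $[\ff,\ff]$, and call this the depth filtration. The leading term of an element of
depth $d$ is encoded by its \emph{symbol}, a Lie polynomial of degree $d$ whose letters
are elements of $\QQ[u,v]$. For instance, the symbol of $\delta_{2k}$ is the letter
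$u^{2k}$. Commutators of derivations correspond to an Ihara bracket on symbols. Our
results are the following.

(a) Every symbol with integer coefficients is congruent modulo $2$ to a linear combination
of iterated Ihara brackets of letters (Theorem \ref{thm:gen}).

(b) The dimension of $\gr^d\fr$ in bidegree $(p,q)$ is at most the number of aperiodic
necklaces of $d$ monomials $u^{a_0}v^{b_0},\ldots,u^{a_{d-1}}v^{b_{d-1}}$ such that
$$
\sum_i(a_i+1,b_i+1)=(p,q),\qquad \sum_i2^i(a_i+b_i)\equiv0\pmod{2^d-1}
$$
(Theorem \ref{thm:bound}).

(c) For all $n\geq1$ one has $\dim\fr_n\leq6(n+1)(12/7)^n$, and the exponential growth
rates of $\fr$ and $\grt_{ell}$ are less than $12/7=1.714\ldots$ (Theorem
\ref{thm:growth}). In particular, in large degree $\fr$ is smaller than the free Lie
algebra on the $\SL_2$-modules generated by the $\delta_{2k}$, as the conjecture predicts.

We do not prove the generation conjecture. Statement (a) concerns only leading terms
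modulo $2$, and it uses letters of odd degree, which are not symbols in characteristic
zero. The conjecture would replace $12/7$ in (c) by $(1+\sqrt5)/2=1.618\ldots$

The paper is arranged as follows. Symbols are defined in Section \ref{sec:1}. In Section
\ref{sec:2}, we derive an equation with integer coefficients which they satisfy. In
Section \ref{sec:3}, we reduce this equation modulo $2$ and identify two of the punctures;
this proves (a), and embeds the reduced symbols in a quadratic Lie algebra $\fk$. Section
\ref{sec:4} computes the dimensions of $\fk$, and Section \ref{sec:5} estimates their
growth. Section \ref{sec:6} states what is left open.

Several ideas come from earlier work. The plan of bounding a space of solutions by
reduction modulo $2$, through a representation which exists only in that characteristic,
is taken from the proof of the Deligne-Drinfeld conjecture in \cite{OAI,Wi}; we use none
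of the results of these papers. A $2$-adic study of the depth-graded Ihara bracket appears
already in \cite{De}. The relation between depth-graded Lie algebras and general linear
groups is due to Goncharov \cite{Go}. The Koszul property used in Section \ref{sec:4} is
classical for supersolvable arrangements \cite{BZ,SY}; its equivariant form is the
Koszul property of the Steinberg monoid of a field \cite{MNP,MPW}, which was applied to
multiple polylogarithms in \cite{CRR}. The relations in $\fb_3$ are studied in
\cite{Po,HM}.

\section{Symbols}\label{sec:1}

In this section, we recall the definition of $\fr$ and attach a symbol to each of its
elements of positive degree.

\subsection{Reminders about $\fr$}

Let $\ft_{1,3}$ be the $\QQ$-Lie algebra with generators $x_i,y_i$ ($i=1,2,3$) and
relations
$$
\sum_ix_i=\sum_iy_i=0,\quad [x_i,x_j]=[y_i,y_j]=0,\quad
[x_i,y_j]=[x_j,y_i]=:t_{ij},\quad [x_k,t_{ij}]=[y_k,t_{ij}]=0,
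$$
where $i,j,k$ are distinct. One has $[x_i,y_i]=-t_{ij}-t_{ik}$. This element commutes
with $t_{jk}$, so that
\begin{equation}\label{eq:braid}
[t_{23},t_{12}]=[t_{12},t_{13}],\qquad [t_{23},t_{13}]=[t_{13},t_{12}].
\end{equation}
Let $\ff$ be the free $\QQ$-Lie algebra on $x,y$. For $\alpha\in\ff$, set
$\alpha^{(i)}:=\alpha(x_i,y_i)$. The Lie algebra $\fr$, denoted $\fr_{ell}^{gr}$ in
\cite{En}, is the space of pairs $(\alpha_+,\alpha_-)\in\ff^2$ such that
\begin{gather}
\alpha_\pm^{(1)}+\alpha_\pm^{(2)}+\alpha_\pm^{(3)}=0,\label{eq:r1}\\
[x_1,\alpha_+^{(2)}]+[\alpha_+^{(1)},x_2]=0,\qquad
[y_1,\alpha_-^{(2)}]+[\alpha_-^{(1)},y_2]=0,\label{eq:r2}\\
[x_1,\alpha_-^{(2)}]+[\alpha_+^{(1)},y_2]=0.\label{eq:r3}
\end{gather}
A pair is identified with the derivation $x\mapsto\alpha_+$, $y\mapsto\alpha_-$, and the
bracket of $\fr$ is the opposite of the commutator. We write $\fr[p,q]$ for the
derivations which raise the bidegree in $(x,y)$ by $(p,q)$, and
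$\fr_n:=\oplus_{p+q=n}\fr[p,q]$. One has $\fr_0=\SL_2$. The element
$\delta_{2k}\in\fr[2k+1,1]$ satisfies $\alpha_+=(\ad x)^{2k+2}(y)$.

There is a morphism $\ft_{1,3}\to\ff$ taking $(x_1,x_2,x_3)$ to $(x,-x,0)$ and
$(y_1,y_2,y_3)$ to $(y,-y,0)$. Applied to (\ref{eq:r1}), it shows that $\alpha_\pm$ are
odd; thus $\fr_n=0$ for $n$ odd. Applied to (\ref{eq:r3}), it then gives
\begin{equation}\label{eq:sympl}
[\alpha_+,y]+[x,\alpha_-]=0.
\end{equation}

\subsection{Depth}

Let $A:=\ZZ[u,v]$, viewed as a Hopf algebra in which $u,v$ are primitive. We write
$\sum a'\otimes a''$ for the coproduct of $a$, and $\bar a:=a(-u,-v)$. If $M$ is a free
module, we denote by $L(M)\subset T(M)$ its free Lie algebra and its tensor algebra, by
$L_d(M)$ the part of $L(M)$ in $M^{\otimes d}$, and by $\mathbf 1$ the unit of $T(M)$.
Elements of $M$ are called letters. If $a\mapsto h(a)$ is a linear map from $A$ to a Lie
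algebra, we write $\psi\langle h(a)\rangle$ for the image of $\psi\in L(A)$ under the
induced morphism.

We give the letter $u^av^b$ the bidegree $(a+1,b+1)$, and identify $A^{\otimes d}$ with
$\ZZ[u_1,v_1,\ldots,u_d,v_d]$. The multiplications by $U:=\sum u_i$ and $V:=\sum v_i$ are
commuting derivations of $T(A)$ which preserve $L(A)$.

Set $C^1:=[\ff,\ff]$ and $C^{d+1}:=[C^1,C^d]$. The Lie algebra $C^1$ is free on the
elements $(\ad x)^a(\ad y)^b([x,y])$. Sending these to $u^av^b$, we obtain a bigraded
isomorphism $\oplus_{d\geq1}C^d/C^{d+1}\simeq L(A)\otimes\QQ$, under which $\ad x$ and
$\ad y$ become $U$ and $V$. The depth filtration of $\fr$ is defined by
$C^d\fr:=\fr\cap(C^d\times C^d)$. One has $C^1\fr=\oplus_{n>0}\fr_n$, and the filtration
is finite in each degree.

\begin{lemma}
Let $(\alpha_+,\alpha_-)\in C^d\fr$, where $d\geq1$. There is a unique
$\psi\in L_d(A)\otimes\QQ$ such that the classes of $\alpha_+$ and $\alpha_-$ modulo
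$C^{d+1}$ are $U\psi$ and $V\psi$.
\end{lemma}

{\em Proof.} Let $f_\pm$ be these classes. By (\ref{eq:sympl}), $Vf_+=Uf_-$. As $U$ and
$V$ are coprime polynomials, $f_+=U\psi$ and $f_-=V\psi$ for a unique polynomial $\psi$.
The projection $e$ onto Lie elements is given by an element of $\QQ[S_d]$, so it commutes
with $U$. Therefore $U(e\psi-\psi)=0$, and $\psi=e\psi$. \hfill\qed\medskip

We call $\psi$ the \emph{symbol} of $(\alpha_+,\alpha_-)$. It defines an injective
bigraded map $\gr^d\fr\to L_d(A)\otimes\QQ$. Let $\Sigma_d$ be the intersection of its
image with $L_d(A)$, and set $B:=A/2A=\FF_2[u,v]$. The subgroup $\Sigma_d$ is saturated in
$L_d(A)$. Hence
\begin{equation}\label{eq:sat}
\Sigma_d/2\Sigma_d\subset L_d(B),\qquad
\dim_\QQ\gr^d\fr[p,q]=\dim_{\FF_2}(\Sigma_d/2\Sigma_d)[p,q].
\end{equation}

\subsection{The Ihara bracket}

Let $\mathsf t$ be the letter $1\in A$. For $f\in L(A)$, let $D_f$ be the derivation of
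$T(A)$ which commutes with $U,V$ and takes $\mathsf t$ to $[\mathsf t,f]$. If $a,b$ are
letters, then
\begin{equation}\label{eq:Da}
D_a(b)=\sum[b',b''a],
\end{equation}
where $b''a$ is the product in $A$. Set
$$
\{f,g\}:=[f,g]+D_f(g)-D_g(f).
$$
Evaluating on $\mathsf t$, one finds $[D_f,D_g]=D_{\{f,g\}}$. If $\ell(f)$ denotes left
multiplication by $f$ in $T(A)$, it follows that
\begin{equation}\label{eq:ihara}
[\ell(f)+D_f,\ell(g)+D_g]=\ell(\{f,g\})+D_{\{f,g\}}.
\end{equation}
As $\ell(f)+D_f$ takes $\mathbf 1$ to $f$, this shows that $\{\,,\}$ is a Lie bracket. All
of this holds with $B$ in place of $A$.

\begin{remark}
An element of $\fr$ with symbol $\psi$ induces the derivation $-(\ad\psi+D_\psi)$ of
$L(A)\otimes\QQ$. One derives from this that the symbol map takes the bracket of $\gr\fr$
to $\{\,,\}$. The symbols of the $\SL_2$-modules generated by the $\delta_{2k}$ span the
even polynomials in $\QQ[u,v]$. These facts explain the relation of Theorem
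\ref{thm:gen} to the generation conjecture, but the proofs do not use them.
\end{remark}

\section{An equation for symbols}\label{sec:2}

In this section, we compute the leading term of the first equation in (\ref{eq:r2}).

\subsection{A filtered model of $\ft_{1,3}$}

Let $F$ be the free $\QQ$-Lie algebra on $x_1,y_1,t_{12}$. Let $\ff^{(2)}$ be the free Lie
algebra on $x_2,y_2$. We let it act on $F$ by
\begin{gather*}
[x_2,x_1]=0,\qquad[x_2,y_1]=t_{12},\qquad[x_2,t_{12}]=-[x_1,t_{12}],\\
[y_2,x_1]=-t_{12},\qquad[y_2,y_1]=0,\qquad[y_2,t_{12}]=-[y_1,t_{12}],
\end{gather*}
and we set $\fg:=F\rtimes\ff^{(2)}$. In $\fg$, set
$$
x_3:=-x_1-x_2,\quad y_3:=-y_1-y_2,\quad
t_{13}:=-[x_1,y_1]-t_{12},\quad t_{23}:=-[x_2,y_2]-t_{12}.
$$
The relations of $\ft_{1,3}$ hold in $\fg$. For example,
$[x_2,t_{13}]=-[x_1,t_{12}]-[x_2,t_{12}]=0$, and
$[x_1,t_{23}]=-[x_2,t_{12}]-[x_1,t_{12}]=0$. Hence (\ref{eq:braid}) and (\ref{eq:r2}) hold
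in $\fg$.

Let $I\subset F$ be the ideal generated by $t_{12}$ and $t_{13}$, and set
$J:=[\fg,\fg]=I\oplus(C^1)^{(2)}$. Let $I^d$, $J^d$ be the lower central series of $I$,
$J$, with $I^1=I$ and $J^1=J$. The operators $\ad x_i,\ad y_i$ induce commuting
derivations of $\gr J$, because their commutators are inner derivations of $J$. For
$a\in A$, let $a_i$ be the operator $a(\ad x_i,\ad y_i)$ on $\gr J$, and set
$$
P(a):=a_1(t_{12}),\qquad Q(a):=a_1(t_{13}),\qquad R(a):=a_2(t_{23}).
$$
Let $\TT$ be the tensor algebra over $\ZZ$ of the direct sum of two copies of $A$, whose
letters we also write $P(a)$ and $Q(a)$. For $a\in A$, define a derivation $\theta_a$ of
$\TT$ by
\begin{equation}\label{eq:theta}
\theta_a(P(b))=\sum[P(b'),Q(b''a)],\qquad
\theta_a(Q(b))=\sum[Q(b'),P(b''\bar a)].
\end{equation}

\begin{lemma}\label{lem:model}
1) The map $\gr I\to\gr J$ is injective. Its image is an ideal, which identifies with the
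Lie subalgebra of $\TT\otimes\QQ$ generated by the letters.

2) Identify the span of the words of length $d$ with a given pattern of $P$'s and $Q$'s
with $\QQ[u_1,v_1,\ldots,u_d,v_d]$. On this span, $\ad x_1$ is multiplication by
$\sum u_i$, and $\ad x_2$ is multiplication by $-\sum_{i\in S}u_i$, where $S$ is the set
of positions of the $P$'s.

3) $R(a)$ is annihilated by $\ad x_1$ and $\ad y_1$, and acts on $\gr I$ by $\theta_a$.
\end{lemma}

{\em Proof.} The Lie algebra $I$ is free, being a subalgebra of a free Lie algebra. The
module $I/I^2$ over $\QQ[\ad x_1,\ad y_1]$ is generated by $t_{12}$ and $[x_1,y_1]$, and
it is free on them, as one sees by taking abelianized Fox derivatives. So $\gr I$ is free
on the $P(a),Q(a)$, where $a$ runs over the monomials.

On $I/I^2$, the operators $\ad x_2,\ad y_2$ commute with $\ad x_1,\ad y_1$. They
annihilate $t_{13}$, and act on $t_{12}$ as $-\ad x_1,-\ad y_1$. This gives 2). It also
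shows that they commute with each other on $I/I^2$, so $[(C^1)^{(2)},I]\subset I^2$. By
the Jacobi identity, $[(C^i)^{(2)},I^j]\subset I^{i+j}$, and by induction
$J^d=I^d\oplus(C^d)^{(2)}$. This proves 1).

The first assertion of 3) holds because $t_{23}$ commutes with $x_1,y_1$. It implies that
$\ad R(a)$ commutes with $b_1$, so it suffices to check (\ref{eq:theta}) for $b=1$. If
$i,j,k$ are distinct, then $a_i(t_{ij})=\bar a_j(t_{ij})$, and $\ad t_{ij}$ commutes with
$a_k$. Using (\ref{eq:braid}), we get
\begin{gather*}
[R(a),t_{12}]=\bar a_3([t_{23},t_{12}])=\bar a_3([t_{12},t_{13}])=[t_{12},Q(a)],\\
[R(a),t_{13}]=a_2([t_{23},t_{13}])=a_2([t_{13},t_{12}])=[t_{13},P(\bar a)],
\end{gather*}
as wanted. \hfill\qed

\subsection{The equation}

\begin{proposition}\label{prop:eq}
Any $\psi\in\Sigma_d$ satisfies the following identity in $\TT$:
\begin{equation}\label{eq:lin}
\psi\big\langle\ell(P(\bar a))+\theta_a\big\rangle(\mathbf 1)
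=\psi\big\langle P(a)+Q(a)\big\rangle-\psi\big\langle Q(a)\big\rangle.
\end{equation}
\end{proposition}

{\em Proof.} Let $(\alpha_+,\alpha_-)\in C^d\fr$ have symbol $\psi$. In $J/J^2$ one has
$$
a_1([x_1,y_1])=-(P(a)+Q(a)),\qquad a_2([x_2,y_2])=-(P(\bar a)+R(a)).
$$
Hence, for $i=1,2$, the class of $\alpha_+^{(i)}$ in $\gr^dJ$ is $(-1)^d\ad x_i(\Psi_i)$,
where
$$
\Psi_1:=\psi\langle P(a)+Q(a)\rangle,\qquad\Psi_2:=\psi\langle P(\bar a)+R(a)\rangle.
$$
The first equation in (\ref{eq:r2}) therefore gives
$\ad x_1\ad x_2(\Psi_2-\Psi_1)=0$.

Let $\Omega$ be the left side of (\ref{eq:lin}). We claim that
$\Psi_2=\Omega+\psi\langle R(a)\rangle$. Indeed, let $L(A)$ act on $\gr I$ through
$a\mapsto\theta_a$. By Lemma \ref{lem:model}, 3), the semidirect product maps to $\gr J$,
with $a\mapsto R(a)$. It also acts on $\TT\otimes\QQ$, an element $f\in\gr I$ acting by
$\ell(f)$ and $a$ by $\theta_a$. The component in $\gr I$ of any element of the
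semidirect product is its value on $\mathbf 1$. The claim follows.

Now $\ad x_1$ annihilates $\psi\langle R(a)\rangle$, so
$\ad x_1\ad x_2(\Omega-\Psi_1)=0$. By Lemma \ref{lem:model}, 2), the operator
$\ad x_1\ad x_2$ preserves each pattern, and is injective on every pattern containing a
$P$. So $\Omega$ and $\Psi_1$ have the same components in these patterns. In the remaining
pattern $Q\cdots Q$, the component of $\Psi_1$ is $\psi\langle Q(a)\rangle$. That of
$\Omega$ is zero, because the operators $\ell(P(\bar a))$ and $\theta_a$ take values in
the ideal generated by the letters $P(b)$. This proves (\ref{eq:lin}) in $\TT\otimes\QQ$,
and hence in $\TT$. \hfill\qed

\section{Reduction modulo two}\label{sec:3}

In this section, we prove statement (a) of the introduction. The letters $P$ and $Q$
correspond to loops around two punctures of a torus. The point is that, modulo $2$, the
derivations $\theta_a$ are compatible with the identification of $P$ with $Q$.

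\subsection{Generation in depth one}

Let $\iota:(L(B),[\,,])\to(L(B),\{\,,\})$ be the Lie algebra morphism which is the
identity on $B$. It replaces each bracket in a Lie polynomial by the Ihara bracket. Its
image is the subalgebra generated by the letters for the Ihara bracket.

\begin{theorem}\label{thm:gen}
For all $d\geq1$ and all $\psi\in\Sigma_d/2\Sigma_d$, one has $\iota(\psi)=\psi$. In
particular, the symbols modulo $2$ lie in the Lie subalgebra of $(L(B),\{\,,\})$ generated
by $B$.
\end{theorem}

{\em Proof.} Let $\pi:\TT\to T(B)$ be the ring morphism taking both $P(a)$ and $Q(a)$ to
the class of $a$. Since $\bar a\equiv a$ modulo $2$, formulas (\ref{eq:Da}) and
(\ref{eq:theta}) give $\pi\circ\theta_a=D_a\circ\pi$. Moreover $\pi(P(a)+Q(a))=0$. The
image of (\ref{eq:lin}) under $\pi$ is therefore
$$
\psi\langle\ell(a)+D_a\rangle(\mathbf 1)=\psi.
$$
By (\ref{eq:ihara}), $\psi\langle\ell(a)+D_a\rangle=\ell(\iota(\psi))+D_{\iota(\psi)}$,
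and this operator takes $\mathbf 1$ to $\iota(\psi)$. \hfill\qed

\subsection{A quadratic Lie algebra}

The group $G_d:=\on{GL}_d(\FF_2)$ acts on $B^{\otimes d}$ by linear substitutions,
performed simultaneously on the $u_i$ and on the $v_i$. Set $w_i:=(u_i,v_i)$. The group
$G_2$ permutes $w_1$, $w_2$ and $w_3:=w_1+w_2$. Let $s\in G_2$ be the exchange of $w_1$
and $w_2$, so that $(1+s)(a\otimes b)=[a,b]$.

\begin{definition}
Let $\cR\subset L_2(B)$ be the span of the elements $(1+s)(1+g)f$, where $g\in G_2$ and
$f\in B^{\otimes2}$. We set $\fk:=L(B)/(\cR)$, and denote by $\fk_d$ the image of $L_d(B)$.
\end{definition}

\begin{proposition}\label{prop:inj}
The projection $\Sigma_d/2\Sigma_d\to\fk_d$ is injective. Hence
$\dim\gr^d\fr[p,q]\leq\dim\fk_d[p,q]$.
\end{proposition}

{\em Proof.} For $a,b\in B$, formula (\ref{eq:Da}) reads
$D_a(b)=b(w_3)(a(w_1)+a(w_2))$. Therefore
$$
\{a,b\}=\sum_{i\neq j}a(w_i)b(w_j)=\sum_{\sigma\in G_2}\sigma(a\otimes b).
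$$
So $\iota((1+s)f)=\sum_\sigma\sigma f$ for all $f\in B^{\otimes2}$. Since
$\sum_\sigma\sigma(1+g)=0$ in $\FF_2[G_2]$, the morphism $\iota$ vanishes on $\cR$, and it
factors through $\fk$. By Theorem \ref{thm:gen}, the induced map $\fk_d\to L_d(B)$ is a
left inverse of the projection. The inequality follows from (\ref{eq:sat}).
\hfill\qed

\section{The dimensions of $\fk$}\label{sec:4}

In this section, we compute the Hilbert series of the enveloping algebra
$\cK:=T(B)/(\cR)$ of $\fk$, and prove statement (b). Vector spaces are over $\FF_2$.

\subsection{Reminders about Orlik-Solomon algebras and Steinberg modules}

Let $E$ be a vector space of dimension $d$, and let $\cO$ be the Orlik-Solomon algebra of
the matroid $E-\{0\}$. It is the quotient of the exterior algebra on generators
$\omega_a$, $a\in E-\{0\}$, by the elements
$\sum_i\omega_{a_1}\cdots\widehat{\omega_{a_i}}\cdots\omega_{a_k}$, where
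$\{a_1,\ldots,a_k\}$ is a circuit, that is, a minimal dependent set. Given a total order
on $E-\{0\}$, a broken circuit is a circuit deprived of its least element. We use the
following standard facts.

$\bullet$ The squarefree monomials containing no broken circuit form a basis of $\cO$.
One has $\cO^i=\oplus_{\dim E'=i}\St(E')$, where $\St(E')$ is spanned by the products over
the bases of $E'$, and is the reduction modulo $2$ of the Steinberg representation of
$\on{GL}(E')$ (\cite{OS,Bj}).

$\bullet$ The $G_d$-module $\St_d:=\St(\FF_2^d)$ is projective and self-dual
(\cite{Hu}). Let $g\in G_d$ have odd order, with characteristic polynomial
$\prod_ff^{m_f}$, where the $f$ are irreducible of degree $e_f$. The centralizer of $g$ is
$Z(g)=\prod_f\on{GL}_{m_f}(\FF_{2^{e_f}})$, and the Brauer character of $\St_d$ at $g$ is
$(-1)^{d-\sum m_f}|Z(g)|_2$, where $|\cdot|_2$ is the $2$-part of the order
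(\cite{Ca}, Theorem 6.5.9).

$\bullet$ If $M$ is a projective module over a finite group $G$ and $N$ is any module,
both finite-dimensional, then
$\dim(M\otimes N)_G=|G|^{-1}\sum_g\chi_M(g)\chi_N(g)$. Here $g$ runs over the elements of
odd order, and $\chi$ is the Brauer character (\cite{Se}, Section 18.1).

The next lemma is a special case of the results of \cite{BZ,SY}. We give the proof because
we need it over $\FF_2$.

\begin{lemma}\label{lem:koszul}
The algebra $\cO$ is quadratic and Koszul. Its quadratic dual $\cH$ has generators $t_a$,
$a\in E-\{0\}$, and relations $[t_a,t_b]=[t_{c},t_{e}]$ whenever $(a,b)$ and $(c,e)$ are
bases of the same plane.
\end{lemma}

{\em Proof.} Fix a complete flag of $E$. Call level of $a$ the dimension of the first term
of the flag containing $a$, and order $E-\{0\}$ so that the level is nondecreasing. If
$a\neq b$ have the same level, then $a+b$ has smaller level, so $\{a,b\}$ is a broken
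circuit. Conversely, the elements of a circuit have sum zero, so its highest level occurs
an even number of times. If its least element has this level, then all its elements do,
and there are at least four of them. Thus every broken circuit contains two vectors of the
same level.

So the monomials with pairwise distinct levels form a basis of $\cO$. The relations
$\omega_a\omega_b=\omega_{a+b}(\omega_a+\omega_b)$ suffice to reduce any monomial to this
basis. Hence $\cO$ is a quadratic algebra with a PBW basis, and it is Koszul by \cite{Pr}.
The tensors orthogonal to the relations $\omega_a^2$ and $[\omega_a,\omega_b]$ are the
combinations of commutators $[t_a,t_b]$. Orthogonality to the three-term relations means
that the three coefficients attached to each plane have sum zero. This gives the
presentation of $\cH$. \hfill\qed

\subsection{A Koszul complex}

The relations of $\cH$ are homogeneous with respect to the subspace of $E$ spanned by the
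indices of a word. Let $\cH(E)\subset\cH$ be the span of the words
$t_{e_1}\cdots t_{e_d}$, where $(e_1,\ldots,e_d)$ is a basis of $E$. Set
$\cH_d:=\cH(\FF_2^d)$.

\begin{lemma}\label{lem:coinv}
There is a bigraded isomorphism $(\cH_d\otimes B^{\otimes d})_{G_d}\simeq\cK_d$.
\end{lemma}

{\em Proof.} Let $E=\FF_2^d$, and identify $B^{\otimes d}$ with the symmetric algebra
$S(E\oplus E)$. A basis $e$ of $E$ defines an isomorphism
$\phi_e:S(E\oplus E)\to B^{\otimes d}$, given by $(e_i,0)\mapsto u_i$ and
$(0,e_i)\mapsto v_i$. As $G_d$ acts simply transitively on the set $\mathcal B$ of bases,
the map $e\otimes f\mapsto\phi_e(f)$ identifies
$(\FF_2[\mathcal B]\otimes S(E\oplus E))_{G_d}$ with $B^{\otimes d}$.

The module $\cH_d$ is the quotient of $\FF_2[\mathcal B]$ by the relations of Lemma
\ref{lem:koszul}, placed in consecutive positions $i,i+1$. Replacing $(e_i,e_{i+1})$ by
another basis of the same plane composes $\phi_e$ with an element $g\in G_2$, acting on
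the factors $i,i+1$. Exchanging $e_i$ and $e_{i+1}$ composes it with $s$. So the relations
are taken to the elements $(1+s)(1+g)\phi_e(f)$, which span
$B^{\otimes i-1}\otimes\cR\otimes B^{\otimes d-i-1}$. \hfill\qed\medskip

For a bigraded space $M$, set $h(M):=\sum\dim M[p,q]X^pY^q$. We define
$$
H:=\sum_{d\geq0}z^dh(\cK_d),\qquad
S:=\sum_{d\geq0}(-z)^dh\big((\St_d\otimes B^{\otimes d})_{G_d}\big).
$$

\begin{proposition}\label{prop:HS}
One has $HS=1$.
\end{proposition}

{\em Proof.} Let $d\geq1$. By Lemma \ref{lem:koszul}, the Koszul complex
$$
0\to(\cO^d)^*\to(\cO^{d-1})^*\otimes\cH^1\to\cdots\to(\cO^1)^*\otimes\cH^{d-1}\to\cH^d\to0
$$
is exact. Here $(\cO^i)^*\subset(\cH^1)^{\otimes i}$, and the differential moves one
tensor factor into $\cH$. The complex is the direct sum of subcomplexes indexed by the
span of all the indices. Take the summand for which this span is $E=\FF_2^d$. It is an
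exact sequence of $G_d$-modules $0\to K_d\to\cdots\to K_0\to0$, where
$$
K_i=\bigoplus_{E=E'\oplus E'',\ \dim E'=i}\St(E')^*\otimes\cH(E'')
=\on{Ind}_{G_i\times G_{d-i}}^{G_d}(\St_i\otimes\cH_{d-i}).
$$
We show by induction on $d$ that $\cH_d$ is projective and that this sequence splits. By
the induction hypothesis, $K_i$ is projective for $i\geq1$. Over the algebra of a finite
group, projective modules are injective. So the sequence splits, starting from the left,
and $K_0=\cH_d$ is projective.

The sequence therefore remains exact when we tensor with $B^{\otimes d}$ and take
coinvariants. By Lemma \ref{lem:coinv}, its terms become
$(\St_i\otimes B^{\otimes i})_{G_i}\otimes\cK_{d-i}$. Their Euler characteristic is the
coefficient of $z^d$ in $HS$, which is thus zero. \hfill\qed

\subsection{Dyadic necklaces}

\begin{definition}
A word $(u^{a_0}v^{b_0},\ldots,u^{a_{d-1}}v^{b_{d-1}})$ of length $d\geq1$ is dyadic if
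$$
\sum_{i=0}^{d-1}2^i(a_i+b_i)\equiv0\pmod{2^d-1}.
$$
Its bidegree is $\sum_i(a_i+1,b_i+1)$. We denote by $\nu_d(p,q)$ the number of classes,
up to cyclic rotation, of dyadic words of length $d$ and bidegree $(p,q)$ which are not
proper powers.
\end{definition}

The condition is invariant under rotation, since rotation multiplies the sum by a power
of $2$ modulo $2^d-1$. If a word has length $e$, then the sum attached to its $r$th power
is the original sum multiplied by $(2^{er}-1)/(2^e-1)$. So a word is dyadic if and only if
its $r$th power is. Let $N_d\in\ZZ[[X,Y]]$ count the dyadic words of length $d$ by
bidegree. Sorting words by their minimal period, we get
\begin{equation}\label{eq:neck}
\sum_{d\geq1}\frac{z^d}dN_d=-\sum_{d,p,q}\nu_d(p,q)\log(1-z^dX^pY^q).
\end{equation}

\begin{theorem}\label{thm:bound}
For all $d\geq1$ and all $p,q$, one has
$$
\dim\gr^d\fr[p,q]\leq\dim\fk_d[p,q]=\nu_d(p,q).
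$$
\end{theorem}

{\em Proof.} The inequality is Proposition \ref{prop:inj}. To prove the equality, we
compute $S$. For $\zeta\in\mathbb C$ a root of unity of odd order, set
$$
w(\zeta):=\frac{XY}{(1-\zeta X)(1-\zeta Y)}.
$$
The bigraded Brauer character of $B^{\otimes d}$ at $g$ is the product of the $w(\zeta)$,
where $\zeta$ runs over the lifts of the eigenvalues of $g$. An irreducible polynomial $f$
over $\FF_2$ with nonzero constant term corresponds to an orbit of $e_f$ such roots of
unity under $\zeta\mapsto\zeta^2$. Let $w_f$ be the product of the $w(\zeta)$ over this
orbit, and set $q_f:=2^{e_f}$.

The conjugacy classes of elements of odd order in all the groups $G_d$ correspond to the
finitely supported families $(m_f)$. The odd part of $|\on{GL}_m(\FF_{q_f})|$ is
$\prod_{i=1}^m(q_f^i-1)$. The character formulas recalled above therefore give
$$
S=\prod_f\ \sum_{m\geq0}\frac{(-z^{e_f}w_f)^m}{\prod_{i=1}^m(q_f^i-1)}.
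$$
We now use Euler's identity
$$
\sum_{m\geq0}\frac{(-Z)^m}{\prod_{i=1}^m(q^i-1)}
=\exp\Big(-\sum_{r\geq1}\frac{Z^r}{r(q^r-1)}\Big);
$$
both sides have constant term $1$ and satisfy $\Phi(qZ)=(1-Z)\Phi(Z)$. With Proposition
\ref{prop:HS}, it gives
$$
\log H=\sum_f\sum_{r\geq1}\frac{z^{e_fr}w_f^r}{r(2^{e_fr}-1)}
=\sum_{d\geq1}\frac{z^d}{d}\cdot\frac1{2^d-1}\sum_{\zeta^{2^d-1}=1}\
\prod_{i=0}^{d-1}w(\zeta^{2^i}).
$$
For the second equality, note that the roots of unity of order dividing $2^d-1$ form the
orbits $f$ with $e_f\mid d$, and that each of the $e_f$ elements of such an orbit
contributes $w_f^{d/e_f}$.

Expand the last product in $X,Y$. Averaging over $\zeta$ retains exactly the dyadic words,
so $\log H=\sum_dz^dN_d/d$. On the other hand, the Poincar\'e-Birkhoff-Witt theorem gives
$H=\prod(1-z^dX^pY^q)^{-\dim\fk_d[p,q]}$. Comparison with (\ref{eq:neck}) ends the proof.
\hfill\qed

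\section{Growth}\label{sec:5}

In this section, we estimate the number of dyadic words and prove statement (c).

\begin{theorem}\label{thm:growth}
For all $n\geq1$, one has $\dim\fr_n\leq6(n+1)(12/7)^n$. Moreover,
$$
\limsup_{n\to\infty}(\dim\fr_n)^{1/n}<12/7,\qquad
\limsup_{n\to\infty}(\dim\grt_{ell,n})^{1/n}<12/7.
$$
\end{theorem}

{\em Proof.} Let $N_d(n)$ be the number of dyadic words of length $d$ and total degree
$n$. By Theorem \ref{thm:bound}, $\dim\fr_n\leq\sum_dN_d(n)/d$.

Consider such a word, and set $k_j:=a_j+b_j$ for $j\in\ZZ/d$, so that
$n=\sum_j(k_j+2)$. The numbers
$$
c_j:=\frac1{2^d-1}\sum_{i=0}^{d-1}2^ik_{i+j}
$$
are integers between $0$ and $n$, and they satisfy $2c_{j+1}=c_j+k_j$. The word thus
defines a closed path of length $d$ in $\NN$, each step of which has the form
$c\mapsto(c+k)/2$ with $k\equiv c$ modulo $2$. There are $k+1$ monomials of degree $k$.

Let $\tau:=7/12$ and $\mu_k:=(k+1)\tau^{k+2}$. For a bounded function $\phi$ on $\NN$, set
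$$
(M\phi)(c):=\sum_{k\geq0,\ k\equiv c\ (2)}\mu_k\,\phi\Big(\frac{c+k}2\Big).
$$
Suppose that $\phi>0$ and $M\phi\leq\lambda\phi$. The closed paths of length $d$ based at
$c$, weighted by $\prod_j\mu_{k_j}$, then have total weight at most
$(M^d\phi)(c)/\phi(c)\leq\lambda^d$. Summing over $0\leq c\leq n$, we obtain
\begin{equation}\label{eq:est}
N_d(n)\tau^n\leq(n+1)\lambda^d.
\end{equation}

We take $\phi(c):=1$ for $c$ even, and $\phi(c):=7/8$ for $c$ odd. For $0\leq r\leq3$, set
$$
S_r:=\sum_{k\equiv r\ (4)}\mu_k
=\tau^{r+2}\Big(\frac{r+1}{1-\tau^4}+\frac{4\tau^4}{(1-\tau^4)^2}\Big).
$$
This formula gives
\begin{equation}\label{eq:num}
S_0<0.587,\qquad S_1<0.567,\qquad S_2<0.462,\qquad S_3<0.346.
\end{equation}
The value of $M\phi(c)$ depends only on $c$ modulo $4$:
$$
\begin{array}{c|cccc}
c\bmod4&0&1&2&3\\ \hline
M\phi(c)&S_0+\frac78S_2&\frac78S_1+S_3&\frac78S_0+S_2&S_1+\frac78S_3\\[2pt]
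\text{upper bound}&0.992&0.843&0.976&0.870
\end{array}
$$
Since $0.870<0.995\cdot\frac78$, we may take $\lambda=0.995$. Then (\ref{eq:est}) gives
$$
\dim\fr_n\leq(n+1)\tau^{-n}\sum_{d\geq1}\frac{\lambda^d}d
=(n+1)\tau^{-n}\log200\leq6(n+1)\tau^{-n}.
$$
The inequalities (\ref{eq:num}) are strict, so the argument applies to some $\tau>7/12$.
This proves the first inequality on growth rates.

Finally, $\fr$ is the kernel of the graded morphism $\grt_{ell}\to\grt$, in which elements
of $\grt$ of weight $m$ have degree $2m$ (\cite{En}). The part of weight $m$ of $\grt$ has
dimension at most $2^m$, and $\sqrt2<12/7$. This proves the last inequality.
\hfill\qed\medskip

Let $\fd_+$ be the free Lie algebra on the direct sum of the simple $\SL_2$-modules of
dimension $2k+1$, placed in degree $2k+2$, for $k\geq0$. The elements $\delta_{2k}$ define
a morphism $\fd_+\rtimes\SL_2\to\fr$ with image $\fb_3$ (\cite{En}), and the generation
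conjecture says that it is onto.

\begin{corollary}
One has $\dim\fr_n\leq\dim(\fd_+)_n$ for all large $n$.
\end{corollary}

{\em Proof.} Both sides vanish for $n$ odd. The Hilbert series of $U(\fd_+)$ is
$$
\Big(1-\sum_{k\geq0}(2k+1)X^{2k+2}\Big)^{-1}=\frac{(1-X^2)^2}{1-3X^2},
$$
so $\dim(\fd_+)_{2m}\sim3^m/m$. One has $(12/7)^2<3$. \hfill\qed

\section{A question}\label{sec:6}

The element $\delta_0$ is central, so $\fb_3$ is smaller than $\fd_+\rtimes\SL_2$. In
positive degree, it is a quotient of the product of $\QQ\delta_0$ and of the free Lie
algebra on the modules with $k\geq1$. Since
$$
1-\sum_{k\geq1}(2k+1)X^{2k+2}=\frac{(1+X^2)(1-3X^2+X^4)}{(1-X^2)^2},
$$
the growth rate of $\fb_3$ is at most $(1+\sqrt5)/2$. The first values of the two upper
bounds are as follows.
$$
\begin{array}{c|ccccc}
n&2&4&6&8&10\\ \hline
\text{bound for }\dim\fr_n\text{ from Theorem \ref{thm:bound}}&1&3&6&10&30\\
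\text{bound for }\dim(\fb_3)_n&1&3&5&10&24
\end{array}
$$
The first difference comes from $\{u,v\}\in L_2(B)$, an Ihara bracket of two letters of
odd degree. Such letters satisfy (\ref{eq:lin}) modulo $2$ but not over $\ZZ$. To improve
Theorem \ref{thm:bound}, one would have to determine which of their iterated brackets lift
to characteristic zero, and we have not been able to do this. We ask, as an intermediate
step towards the generation conjecture, whether the growth rate of $\fr$ is at most
$(1+\sqrt5)/2$.

\end{document}
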